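\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\up}{{\uparrow}}

\title[Monochromatic maximal chains and antichains]{The smallest posets with unavoidable monochromatic maximal chains and antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{maximal chain, maximal antichain, colouring, Hausdorff gap}
\subjclass[2020]{Primary: 06A07 Secondary: 03E05, 05C15, 05C63}

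\begin{document}

\begin{abstract}
Duffus, R\"odl, Sauer and Woodrow proved in 1992 that every countable poset has a $2$-colouring in which no non-trivial maximal chain is monochromatic. They also gave counterexamples of size $\aleph_3$, which left the least size of a counterexample undetermined. We show in ZFC that it is $\aleph_1$. In fact, a single poset of size $\aleph_1$ has a monochromatic non-trivial maximal chain under every finite colouring, while countably many colours always suffice at this size. We also show that every finite colouring of the countable universal homogeneous poset has a monochromatic non-trivial maximal antichain.
\end{abstract}
\maketitle

\section{Introduction}
Let $P$ be a poset. A chain or antichain of $P$ is non-trivial if it has at least two elements. We say that a colouring of the elements of $P$ \emph{splits the chains} if no non-trivial maximal chain is monochromatic. Colourings that \emph{split the antichains} are defined in the same way. These are the clique colourings of the comparability graph and of the incomparability graph of $P$, respectively.

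For finite posets the number of colours needed is known. Two colours split the chains: use one for the minimal elements and one for the rest. Two colours do not always split the antichains, as shown by Duffus, Sands, Sauer and Woodrow \cite{DSSW}, but Duffus, Kierstead and Trotter \cite{DKT} proved that three always do.

These results do not extend to infinite posets by compactness, because maximal chains and antichains can be infinite. Duffus, R\"odl, Sauer and Woodrow \cite{DRSW} proved that the chains of every countable poset can nevertheless be split by two colours, and they constructed posets of size $\aleph_3$ for which this is impossible. Duffus and Goddard \cite{DG} went on to study products of chains with monochromatic maximal chains and antichains. The results of \cite{DRSW} place the least size of a counterexample between $\aleph_1$ and $\aleph_3$, and to our knowledge its value has remained open. Our main theorem determines it, for all finite numbers of colours at once and with no assumption beyond ZFC.

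\begin{theorem}\label{thm: chains}
There is a poset of size $\aleph_1$ in which every colouring with finitely many colours has a monochromatic non-trivial maximal chain.
\end{theorem}

The poset combines the rational plane with one side of a Hausdorff gap \cite{H}. The use of products of chains in this problem goes back to \cite{DRSW}. In our example the plane ensures that nothing can be inserted into the monochromatic chain or placed below it, and the gap ensures that nothing can be placed above it.

For antichains, finitely many colours already fail in a countable poset.

\begin{theorem}\label{thm: antichains}
Every colouring of the countable universal homogeneous poset with finitely many colours has a monochromatic non-trivial maximal antichain.
\end{theorem}

Combining these theorems with the positive results of \cite{DRSW} and \cite{DKT} quoted above gives the exact thresholds.

\begin{corollary}
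For every integer $k\geq 2$, the least size of a poset whose chains cannot be split by $k$ colours is $\aleph_1$. For every integer $k\geq 3$, the least size of a poset whose antichains cannot be split by $k$ colours is $\aleph_0$.
\end{corollary}

Theorem \ref{thm: chains} is also optimal in the number of colours, by the case $\kappa=\aleph_0$ of the following.

\begin{proposition}\label{prop: upper}
If $\kappa$ is an infinite cardinal, then the chains of every poset of size at most $\kappa^+$ can be split by $\kappa$ colours.
\end{proposition}

Section \ref{sec: notation} fixes the notation and states the classical facts we rely on. Theorem \ref{thm: chains} and Proposition \ref{prop: upper} are proved in Section \ref{sec: chains}, and Theorem \ref{thm: antichains} in Section \ref{sec: antichains}. Section \ref{sec: outlook} contains two questions.

\section{Notation}\label{sec: notation}
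For $X,Y\subseteq\omega$ we write $X\subseteq^*Y$ if $X\setminus Y$ is finite, and $X=^*Y$ if $X\subseteq^*Y\subseteq^*X$. By a theorem of Hausdorff \cite{H} (see also \cite[Chapter 29]{J}), there are sets $A_\alpha,B_\alpha\subseteq\omega$ for $\alpha<\omega_1$ such that
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $A_\alpha\subseteq^*A_\beta$ and $B_\alpha\subseteq^*B_\beta$ whenever $\alpha<\beta$,
\item\label{H2} $A_\alpha\cap B_\beta$ is finite for all $\alpha$ and $\beta$,
\item\label{H3} if $W\subseteq\omega$ and $A_\alpha\subseteq^*W$ for every $\alpha$, then $W\cap B_\beta$ is infinite for some $\beta$.
\end{enumerate}
We fix such a \emph{Hausdorff gap} and put
\[
\cA_\alpha:=\{X\subseteq\omega:\ X=^*A_\alpha\},\qquad
\cA_{<\alpha}:=\bigcup_{\beta<\alpha}\cA_\beta,\qquad
\cA:=\cA_{<\omega_1}.
\]
Each $\cA_\alpha$ is countable. We use Fodor's lemma \cite[Chapter 8]{J} in the following form: if $g(\alpha)<\alpha$ for all $0<\alpha<\omega_1$, then $g$ is constant on an uncountable set.

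For $p=(p_1,p_2)$ and $q=(q_1,q_2)$ in $\mathbb{R}^2$, we write $p\prec q$ if $p_1<q_1$ and $p_2<q_2$. An \emph{interval} is a nonempty bounded open interval of $\mathbb{R}$. It is \emph{rational} if its endpoints are. A \emph{box} is a product $I\times J$ of rational intervals, called its first and second \emph{side}. A \emph{half-strip} is a set $(-\infty,a)\times J$, where $a\in\Q$ and $J$ is a rational interval. There are only countably many boxes.

Incomparable elements of a poset are understood to be distinct. For a subset $F$ of a poset, $\up F$ is the set of those $x$ with $x\geq y$ for some $y\in F$. A set $U$ is an \emph{up-set} if $\up U=U$, and \emph{down-sets} are defined dually. The countable universal homogeneous poset $\mathbb{U}$ is the Fra\"iss\'e limit of the finite posets (see \cite{S}). We only need that it is countable and has the following \emph{extension property}. If $S\subseteq\mathbb{U}$ is finite, $D$ is a down-set of $S$, $E$ is an up-set of $S$, and $d<e$ for all $d\in D$ and $e\in E$, then there is an $x\in\mathbb{U}\setminus S$ with
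\[
\{s\in S:\ s<x\}=D\quad\text{and}\quad\{s\in S:\ s>x\}=E.
\]

\section{Proof of Theorem \ref{thm: chains}}\label{sec: chains}
Let $P:=\Q^2\times\cA$, ordered by
\[
(p,X)<(q,Y)\quad\Longleftrightarrow\quad p\prec q\ \text{ and }\ X\subseteq Y.
\]
If $\cA$ were countable, then by \ref{H1} some $A_\beta$ would satisfy $A_\alpha\subseteq^*A_\beta$ for all $\alpha$, and \ref{H3} applied to $W=A_\beta$ would contradict \ref{H2}. Hence $|P|=\aleph_1$.

Fix a colouring $c$ of $P$ with finitely many colours. For a colour $i$, a box $R$ and $X\in\cA$, we call the pair $(R,X)$ \emph{$i$-dense} if $\{p\in R\cap\Q^2:\ c(p,X)=i\}$ is dense in $R$.

\subsection{Preparations}
The monochromatic chain will be glued together from pieces, on each of which the $\cA$-coordinate is constant. The first lemma supplies the pieces and the second one glues them.

\begin{lemma}\label{lem: piece}
Let $I$ and $J$ be intervals and let $D\subseteq(I\times J)\cap\Q^2$ be dense in $I\times J$. Then there is a nonempty $\prec$-chain $K\subseteq D$ such that every $q\in\Q^2\setminus K$ with $q_2\in J$ is $\prec$-incomparable with some element of $K$.
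\end{lemma}
\begin{proof}
We start with a one-element subset of $D$ and go through the points $q\in\Q^2$ with $q_2\in J$ in order type $\omega$, adding at most one point in each step. Let $K'$ be the finite chain built when $q$ is reached. If $q\in K'$, or $q$ is incomparable with an element of $K'$, we add nothing.

Otherwise, consider the points of $I\times J$ that lie above all $p\in K'$ with $p\prec q$ and below all $p\in K'$ with $q\prec p$. They form a product $I'\times J'$ of intervals, and $q_2\in J'$. The interval $I'$ has a subinterval on at least one side of $q_1$, while $J'$ has subintervals on both sides of $q_2$. Hence $I'\times J'$ has a nonempty open subset consisting of points incomparable with $q$. We add to $K'$ a point of $D$ from this subset.

The union of the finite chains obtained in this way is as required.
\end{proof}

\begin{lemma}\label{lem: glue}
Let $i$ be a colour. Suppose that for each $n\in\Z$ we have an $i$-dense pair $(I_n\times J_n,Z_n)$ and an irrational number $y_n$ such that
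\begin{enumerate}[label=(\roman*)]
\item\label{G1} $\sup I_n\leq\inf I_{n+1}$ for every $n$, and $\sup I_n\to-\infty$ as $n\to-\infty$,
\item\label{G2} $y_n<y_{n+1}$ and $y_n,y_{n+1}\in J_n$ for every $n$,
\item\label{G3} $Z_n\subseteq Z_{n+1}$ for every $n$, and no member of $\cA$ includes $\bigcup_{n\in\Z}Z_n$.
\end{enumerate}
Then $P$ has an infinite maximal chain of colour $i$.
\end{lemma}
\begin{proof}
By \ref{G2}, the rational points $p\in I_n\times(y_n,y_{n+1})$ with $c(p,Z_n)=i$ are dense in $I_n\times(y_n,y_{n+1})$. Let $K_n$ be a chain of such points given by Lemma \ref{lem: piece}. By \ref{G1}--\ref{G3},
\[
C:=\bigcup_{n\in\Z}\bigl(K_n\times\{Z_n\}\bigr)
\]
is an infinite chain of colour $i$. Suppose that $(q,X)\in P$ and $C\cup\{(q,X)\}$ is a chain.

If $q_2<y_n$ for every $n$, then $(q,X)$ lies below all elements of $C$. This gives $q_1<\sup I_n$ for every $n$, contradicting \ref{G1}. If $q_2>y_n$ for every $n$, then $(q,X)$ lies above all elements of $C$. This gives $X\supseteq\bigcup_nZ_n$, contradicting \ref{G3}.

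Since $q_2$ is rational, it follows that $q_2\in(y_n,y_{n+1})$ for some $n$. As $K_n\cup\{q\}$ is a $\prec$-chain, we have $q\in K_n$. Thus $(q,Z_n)\in C$. Distinct elements of $P$ with the same $\Q^2$-coordinate are incomparable, so $(q,X)=(q,Z_n)\in C$.
\end{proof}

We will apply the following form of the pigeonhole principle three times. Here $F'$ is called a \emph{refinement} of $F$ if $F'\leq F$.

\begin{observation}\label{obs: pigeon}
Let $\mathcal{F}$ be a poset and let $\mathcal{D}_1,\dots,\mathcal{D}_k\subseteq\mathcal{F}$. Assume that every element of $\mathcal{F}$ has a refinement in some $\mathcal{D}_i$. Then for every $F\in\mathcal{F}$ there are $F'\leq F$ and $i$ such that every $F''\leq F'$ has a refinement in $\mathcal{D}_i$.
\end{observation}
\begin{proof}
Let $\Gamma(G)$ be the nonempty set of those $i$ for which $G$ has a refinement in $\mathcal{D}_i$. Pick $F'\leq F$ with $\Gamma(F')$ minimal under inclusion. Then $\Gamma(F'')=\Gamma(F')$ for all $F''\leq F'$, so any $i\in\Gamma(F')$ will do.
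\end{proof}

\subsection{Choosing a colour at each level}
Let $0<\alpha<\omega_1$. An \emph{$\alpha$-frame} is a triple $(Y,X,R)$ where $Y\in\cA_{<\alpha}$, $X\in\cA_\alpha$, $Y\subseteq X$, and $R$ is a box or a half-strip. It is \emph{bounded} if $R$ is a box and \emph{unbounded} otherwise. Frames of both kinds exist, since we may take $Y=A_0\cap A_\alpha$ and $X=A_\alpha$. We order the $\alpha$-frames by
\[
(Y',X',R')\leq(Y,X,R)\quad\Longleftrightarrow\quad Y\subseteq Y'\subseteq X'\subseteq X\ \text{ and }\ R'\subseteq R.
\]

The next lemma provides one colour that can be used in both directions. Property \ref{La} will extend our chain upwards and property \ref{Lb} downwards.

\begin{lemma}\label{lem: level}
For every $0<\alpha<\omega_1$ there are a colour $i_\alpha$ and a bounded $\alpha$-frame $F_\alpha=(Y_\alpha,X_\alpha,R_\alpha)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
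\item\label{La} For every $\alpha$-frame $(Y,X,R)\leq F_\alpha$ there is an $i_\alpha$-dense pair $(R',Z)$ with $R'\subseteq R$, $Z\in\cA_\alpha$ and $Y\subseteq Z\subseteq X$.
\item\label{Lb} Let $X\in\cA_\alpha$ with $Y_\alpha\subseteq X\subseteq X_\alpha$, let $J$ be a rational subinterval of the second side of $R_\alpha$, and let $a\in\Q$. Then there is an $i_\alpha$-dense pair $(R',Z)$ with $R'\subseteq(-\infty,a)\times J$, $Z\in\cA_\alpha$ and $Y_\alpha\subseteq Z\subseteq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a bounded $\alpha$-frame $(Y,X,R)$ \emph{$i$-dense} if the pair $(R,X)$ is. Call it \emph{$i$-stable} if each of its refinements has an $i$-dense refinement.

For a fixed $X\in\cA$, apply Observation \ref{obs: pigeon} to the boxes ordered by inclusion, where $\mathcal{D}_i$ consists of the boxes containing a point $p\in\Q^2$ with $c(p,X)=i$. We obtain that every box includes a box $R'$ such that $(R',X)$ is $i$-dense for some $i$. Therefore every $\alpha$-frame has a refinement that is $i$-dense for some $i$.

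Next apply Observation \ref{obs: pigeon} to the bounded $\alpha$-frames, where $\mathcal{D}_i$ consists of the $i$-dense ones. It follows that every $\alpha$-frame has a refinement that is $i$-stable for some $i$.

Finally, apply Observation \ref{obs: pigeon} to the unbounded $\alpha$-frames, where $\mathcal{D}_i$ consists of those having an $i$-stable refinement. This yields an unbounded $\alpha$-frame $G$ and a colour $i_\alpha$ such that every unbounded refinement of $G$ has an $i_\alpha$-stable refinement.

Let $F_\alpha$ be an $i_\alpha$-stable refinement of $G$. Then \ref{La} holds by stability. In \ref{Lb} we may decrease $a$, so we can assume that $(Y_\alpha,X,(-\infty,a)\times J)\leq G$. This frame has an $i_\alpha$-stable refinement, and hence an $i_\alpha$-dense one. This proves \ref{Lb}.
\end{proof}

\subsection{Popular sets}
For each $0<\alpha<\omega_1$ there is a $\beta<\alpha$ with $Y_\alpha\in\cA_\beta$. By Fodor's lemma the same $\beta$ works for uncountably many $\alpha$. Since $\cA_\beta$ and the set of boxes are countable, there are an uncountable $\Omega\subseteq\omega_1\setminus\{0\}$, a set $Y\in\cA$, a box $R=I\times J$ and a colour $i$ such that
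\[
Y_\alpha=Y,\quad R_\alpha=R\quad\text{and}\quad i_\alpha=i\qquad\text{for every }\alpha\in\Omega.
\]
These remain fixed until the end of the proof of Theorem \ref{thm: chains}. For $Z\subseteq\omega$, let $\Omega(Z):=\{\alpha\in\Omega:\ Z\subseteq X_\alpha\}$. We call $Z$ \emph{popular} if $Y\subseteq Z$ and $\Omega(Z)$ is uncountable. In particular, $Y$ is popular. For a popular $Z$, let
\[
W(Z):=\{j\in\omega:\ Z\cup\{j\}\text{ is popular}\}.
\]

\begin{lemma}\label{lem: gap}
If $Z$ is popular, then $W(Z)\cap B_\beta$ is infinite for some $\beta<\omega_1$.
\end{lemma}
\begin{proof}
For $j\notin W(Z)$ the set $\Omega(Z\cup\{j\})$ is countable. After deleting all these sets from $\Omega(Z)$, uncountably many ordinals $\delta$ remain, and each of them satisfies $X_\delta\subseteq W(Z)$. Given $\alpha<\omega_1$, pick such a $\delta$ above $\alpha$. Then $A_\alpha\subseteq^*A_\delta=^*X_\delta\subseteq W(Z)$. Now \ref{H3} applies to $W(Z)$.
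\end{proof}

\begin{lemma}\label{lem: step}
Let $Z\in\cA$ be popular and let $R'\subseteq R$ be a box. Then there are an $\alpha\in\Omega$ and an $i$-dense pair $(R'',Z')$ such that $R''\subseteq R'$, $Z'\in\cA_\alpha$, $Z\subseteq Z'\subseteq X_\alpha$ and $Z'$ is popular.
\end{lemma}
\begin{proof}
Pick $\alpha\in\Omega(Z)$ so large that $Z\in\cA_{<\alpha}$. For each $\delta\in\Omega(Z)$ above $\alpha$, the set $X_\alpha\setminus X_\delta$ is finite by \ref{H1}, and it is disjoint from $Z$. For uncountably many such $\delta$ it is the same finite set $E$. Then $X_\alpha\setminus E$ includes $Z$ and is popular.

The triple $(Z,X_\alpha\setminus E,R')$ is an $\alpha$-frame refining $F_\alpha$. Lemma \ref{lem: level}\ref{La} gives an $i$-dense pair $(R'',Z')$ with $R''\subseteq R'$, $Z'\in\cA_\alpha$ and $Z\subseteq Z'\subseteq X_\alpha\setminus E$. The set $Z'$ is popular because it lies between two popular sets.
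\end{proof}

For each $Z$ and $R'$ as in Lemma \ref{lem: step}, we fix one outcome $(\alpha,R'',Z')$ and write $f(Z,R'):=Z'$. Let $\mathcal{Z}$ be the smallest family that contains $Y$ and contains, together with any $Z$,
\begin{itemize}
\item the set $f(Z,R')$ for every box $R'\subseteq R$, and
\item the set $Z\cup\{j\}$ for every $j\in W(Z)$.
\end{itemize}
Then $\mathcal{Z}$ is a countable family of popular members of $\cA$.

\begin{corollary}\label{cor: gamma}
There is a $\gamma<\omega_1$ such that $W(Z)\cap B_\gamma$ is infinite for every $Z\in\mathcal{Z}$.
\end{corollary}
\begin{proof}
For each $Z\in\mathcal{Z}$ take a $\beta$ as in Lemma \ref{lem: gap}. By \ref{H1}, any $\gamma<\omega_1$ above these countably many ordinals is suitable.
\end{proof}

\subsection{The monochromatic chain}
We construct $i$-dense pairs $(I_n\times J_n,Z_n)$ and irrational numbers $y_n$ as in Lemma \ref{lem: glue}. Take a box $I'\times J\subseteq R$ with $\sup I'<\sup I$. Let $(\alpha_0,I_0\times J_0,Z_0)$ be the outcome of Lemma \ref{lem: step} fixed for $Y$ and this box. Then $Z_0\in\mathcal{Z}\cap\cA_{\alpha_0}$ and $Y\subseteq Z_0\subseteq X_{\alpha_0}$.

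We first proceed downwards. Let $n\leq0$ and suppose that $(I_n\times J_n,Z_n)$ is defined, where
\[
Z_n\in\cA_{\alpha_0},\qquad Y\subseteq Z_n\subseteq X_{\alpha_0},\qquad J_n\subseteq J.
\]
If $n<0$, suppose also that $y_{n+1}\in J_n$ is defined. Take a rational interval $J'\subseteq J_n$, lying entirely below $y_{n+1}$ in the case $n<0$. Apply Lemma \ref{lem: level}\ref{Lb} at level $\alpha_0$ to $Z_n$, $J'$ and $a:=\min\{\inf I_n,n\}$. We obtain an $i$-dense pair $(I_{n-1}\times J_{n-1},Z_{n-1})$ with
\[
Z_{n-1}\in\cA_{\alpha_0},\qquad Y\subseteq Z_{n-1}\subseteq Z_n,\qquad \sup I_{n-1}\leq a,\qquad J_{n-1}\subseteq J'.
\]
Pick an irrational $y_n\in J_{n-1}$. Then $y_n\in J_n$, and $y_n<y_{n+1}$ if $n<0$. This recursion defines the pairs and the numbers $y_n$ for all $n\leq0$.

Now we proceed upwards. Let $n\geq0$ and suppose that $(I_n\times J_n,Z_n)$ and $y_n$ are defined, where
\[
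Z_n\in\mathcal{Z},\qquad I_n\times J_n\subseteq R,\qquad \sup I_n<\sup I,\qquad y_n\in J_n.
\]
With $\gamma$ as in Corollary \ref{cor: gamma}, pick $j_n\in W(Z_n)\cap B_\gamma$ such that $j_n\geq n$. Take a box $I'\times J'\subseteq R$ with
\[
\sup I_n\leq\inf I',\qquad \sup I'<\sup I,\qquad J'\subseteq J_n\cap(y_n,\infty).
\]
Let $Z_{n+1}:=f(Z_n\cup\{j_n\},I'\times J')\in\mathcal{Z}$, and let $I_{n+1}\times J_{n+1}\subseteq I'\times J'$ be the box belonging to this outcome of Lemma \ref{lem: step}. Pick an irrational $y_{n+1}\in J_{n+1}$. Then $y_{n+1}\in J_n$ and $y_n<y_{n+1}$, and the recursion continues.

Conditions \ref{G1} and \ref{G2} of Lemma \ref{lem: glue} hold by construction, as do the inclusions $Z_n\subseteq Z_{n+1}$. The union of the sets $Z_n$ contains every $j_n$, so its intersection with $B_\gamma$ is infinite. By \ref{H2}, no member of $\cA$ includes it. Thus \ref{G3} holds too, and Lemma \ref{lem: glue} gives an infinite maximal chain of colour $i$. Theorem \ref{thm: chains} is proved.

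\subsection{Proof of Proposition \ref{prop: upper}}
Let $Q=\{q_\alpha:\ \alpha<\lambda\}$ be a poset, where $\lambda\leq\kappa^+$. For each $\beta<\lambda$ fix an injection $e_\beta:\beta+1\to\kappa$. For $x\in Q$, let
\[
\ell(x):=\min\{\alpha:\ q_\alpha\leq x\}\quad\text{and}\quad u(x):=\min\{\alpha:\ q_\alpha\geq x\}.
\]
We reserve one colour for the maximal elements of $Q$ and another for the minimal elements that are not maximal. Every other $x$ receives the colour
\[
\begin{cases}
\bigl(0,e_{u(x)}(\ell(x))\bigr)&\text{if }\ell(x)\leq u(x),\\
\bigl(1,e_{\ell(x)}(u(x))\bigr)&\text{if }\ell(x)>u(x).
\end{cases}
\]
This uses at most $\kappa$ colours.

Assume that $C$ is a monochromatic non-trivial maximal chain. A greatest element of $C$ would be maximal in $Q$, and a least one would be minimal but not maximal. In either case it would be the only element of $C$ of its colour. So $C$ has neither.

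Suppose that the colour of $C$ has first coordinate $0$, and pick $x_0\in C$ with $u(x_0)$ as small as possible. If $x\in C$ and $x\leq x_0$, then $u(x)\leq u(x_0)$, and hence $u(x)=u(x_0)$. Since $x$ and $x_0$ have the same colour, the injectivity of $e_{u(x_0)}$ gives $\ell(x)=\ell(x_0)$. Therefore $q_{\ell(x_0)}$ is a lower bound of $C$. By the maximality of $C$ it is the least element of $C$, a contradiction. If the first coordinate is $1$, the dual argument produces a greatest element of $C$, which is again a contradiction.

\section{Proof of Theorem \ref{thm: antichains}}\label{sec: antichains}
Fix a colouring $c$ of $\mathbb{U}$ with finitely many colours.

\subsection{Preparations}
Let $U$ be a possibly empty up-set of $\mathbb{U}$ and let $S\subseteq\mathbb{U}$ be finite. We say that $x$ \emph{fits} $(U,S)$ if $x>s$ for every $s\in S\setminus U$ and $x$ is incomparable with every $s\in S\cap U$. Such an $x$ exists by the extension property with $D=S\setminus U$ and $E=\emptyset$. It also fits $(U,S')$ for every $S'\subseteq S$.

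Let $\col(U)$ be the set of those colours $i$ such that, for every finite $S$, some element of colour $i$ fits $(U,S)$. A finite set $S$ \emph{controls} $U$ if the colour of every element fitting $(U,S)$ belongs to $\col(U)$.

\begin{observation}\label{obs: control}
For every up-set $U$, every finite set is included in a finite set that controls $U$. If $S$ controls $U$ and $U'$ is an up-set with $U'\cap S=U\cap S$, then $\col(U')\subseteq\col(U)$.
\end{observation}
\begin{proof}
For each colour $i\notin\col(U)$, add to the given set a finite set witnessing $i\notin\col(U)$. The resulting set controls $U$. For the second statement, note that the same elements fit $(U,S)$ and $(U',S)$.
\end{proof}

For a finite $L\subseteq\mathbb{U}$, let $\mathcal{U}(L)$ consist of the up-sets $U$ such that $l<u$ for all $l\in L$ and $u\in U$. Put $\mathcal{V}(L):=\{\col(U):\ U\in\mathcal{U}(L)\}$. The family $\mathcal{V}(L)$ is finite and nonempty, and it can only shrink when $L$ grows. We can therefore fix a finite $L$ with
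\begin{equation}\label{eq: stable}
\mathcal{V}(S)=\mathcal{V}(L)\quad\text{for every finite }S\supseteq L.
\end{equation}
Let $\Gamma$ be an inclusion-minimal member of $\mathcal{V}(L)$. Pick $U\in\mathcal{U}(L)$ with $\col(U)=\Gamma$ and a finite $S\supseteq L$ that controls $U$. By \eqref{eq: stable} there is a $V\in\mathcal{U}(S)$ with $\col(V)=\Gamma$. Let $T\supseteq S$ be a finite set that controls $V$.

\subsection{The monochromatic antichain}
We call a finite antichain $F$ \emph{admissible} if
\[
\up F\in\mathcal{U}(L)\quad\text{and}\quad(\up F)\cap T=V\cap T.
\]

\begin{lemma}\label{lem: start}
There is an $x_0\in\mathbb{U}$ such that $c(x_0)\in\Gamma$ and $\{x_0\}$ is admissible.
\end{lemma}
\begin{proof}
Let $D:=\{t\in T:\ t\leq s\text{ for some }s\in S\setminus U\}$ and $E:=V\cap T$. Since $V\in\mathcal{U}(S)$, every element of $D$ is strictly below every element of $E$. Let $x_0$ be given by the extension property for $T$, $D$ and $E$. Then $(\up\{x_0\})\cap T=V\cap T$. Moreover $L\subseteq S\setminus U\subseteq D$, so $\{x_0\}$ is admissible.

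An element of $S\cap U$ is not in $D$, because $U$ is an up-set. It is not in $E$ either, because $V\cap S=\emptyset$. Hence $x_0$ fits $(U,S)$. As $S$ controls $U$, we get $c(x_0)\in\Gamma$.
\end{proof}

\begin{lemma}\label{lem: extend}
Let $F$ be admissible, $i\in\Gamma$ and $q\in\mathbb{U}\setminus\up F$. Then there is a $y>q$ of colour $i$ such that $F\cup\{y\}$ is admissible.
\end{lemma}
\begin{proof}
Since $T$ controls $V$, Observation \ref{obs: control} gives $\col(\up F)\subseteq\Gamma$. We also have $\col(\up F)\in\mathcal{V}(L)$, so $\col(\up F)=\Gamma$ by the minimality of $\Gamma$. Thus some $y$ of colour $i$ fits $(\up F,\,T\cup F\cup\{q\})$.

This $y$ is incomparable with every element of $F$. It is strictly above $q$ and all elements of $L$, since none of these lies in $\up F$. Finally, no $t\in T$ satisfies $t\geq y$. Therefore $F\cup\{y\}$ is admissible.
\end{proof}

Let $\mathbb{U}=\{q_n:\ n<\omega\}$. Take $x_0$ as in Lemma \ref{lem: start}, and put $i:=c(x_0)$ and $F_0:=\{x_0\}$. Suppose that $F_n$ is an admissible antichain of colour $i$. If $q_n\in\up F_n$, let $F_{n+1}:=F_n$. Otherwise let $F_{n+1}:=F_n\cup\{y\}$, where $y>q_n$ is given by Lemma \ref{lem: extend}.

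The union of the sets $F_n$ is an antichain of colour $i$. It is maximal, because each $q_n$ is equal to or comparable with one of its elements. It is non-trivial, because the extension property provides an element incomparable with $x_0$, so $\{x_0\}$ is not maximal. Theorem \ref{thm: antichains} is proved.

\section{Outlook}\label{sec: outlook}
For an infinite cardinal $\kappa$, Proposition \ref{prop: upper} shows that a poset whose chains cannot be split by $\kappa$ colours has at least $\kappa^{++}$ elements. Our construction gives no matching example, since Observation \ref{obs: pigeon} needs the number of colours to be finite.

\begin{question}
Does ZFC prove that there is a poset of size $\aleph_2$ whose chains cannot be split by countably many colours?
\end{question}

The poset in Section \ref{sec: chains} contains a copy of every finite poset, so its order dimension is infinite.

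\begin{question}
Is there a poset of size $\aleph_1$ and of finite dimension whose chains cannot be split by two colours?
\end{question}

\end{document}
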